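\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\hc}{\widehat{\mathbf c}}
\newcommand{\hp}{\widehat{\mathbf p}}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\sH}{\mathsf H}
\newcommand{\sj}{\mathsf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Fluctuations in the symmetry-broken phases of\\ exponential random graph models}
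\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of dense exponential random graph models whose limiting graphon is a nondegenerate step function. The subgraphs in the Hamiltonian and the signs of their coefficients are arbitrary. The block sizes stay within $O(1)$ of deterministic values and are asymptotically discrete Gaussian. On the scale $n^{-1}$, each subgraph density is a normal variable plus an independent linear function of the block sizes. We verify the hypotheses in two cases. For the edge--triangle model with a large negative triangle parameter, we obtain a central limit theorem for subgraph counts and a parity-dependent law for the hidden bipartition. For an open set of models built from stars and triangles, the central limit theorem is false: the edge count is not asymptotically normal along any subsequence. The proofs adapt the conditional row method of \citet{LSSX} to rows whose conditional law has several modes.
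\end{abstract}

\section{Introduction}

An exponential random graph model (ERGM) is a Gibbs measure on graphs whose energy is a linear combination of subgraph counts. The Markov graphs of \citet{FS}, built from stars and triangles, are the classical example. When some coefficients are negative, a typical graph may divide its vertices into classes, although the energy treats all vertices alike. This paper is about the fluctuations in such phases.

Identify a graph on $[n]$ with its edge indicators $x=(x_e)$. For a finite simple graph $F$ with $v_F$ vertices, put
\[
 t_F(x)=n^{-v_F}\sum_{\varphi:V(F)\hookrightarrow[n]}\ \prod_{\{k,l\}\in E(F)}x_{\varphi(k)\varphi(l)},
\]
where the sum is over injective maps. Fix graphs $F_1,\dots,F_\ell$ without isolated vertices and $\bb\in\R^\ell$. The model is
\begin{equation}\label{eq:model}
 \PP_n(X=x)=\mathcal Z_n^{-1}e^{H_n(x)},\qquad
 H_n(x)=n^2\sum_{j=1}^\ell\beta_jt_{F_j}(x).
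\end{equation}
Let $I(u)=u\log u+(1-u)\log(1-u)$. For a graphon $W$, with homomorphism densities $t_F(W)$, define
\[
 \Phi(W)=\sum_j\beta_jt_{F_j}(W)-\frac12\iint I(W).
\]
\citet[Theorem~3.2]{CD} proved that, for each $\delta>0$, the probability that $X$ is at cut distance more than $\delta$ from the set of maximizers of $\Phi$ is at most $Ce^{-cn^2}$. They count all homomorphisms. This changes $H_n$ by $O(n)$ and does not affect the statement.

If the coefficients other than that of the edge are nonnegative, all maximizers are constant. The fluctuations around a constant maximizer are by now well understood. \citet{MX} treated the two-star model and \citet{BCM} the edge--triangle model. \citet{FLSZ} proved normal approximation in the subcritical region, and \citet{W} and \citet{MW} reached supercritical phases and coexistence; see also \citet{LLL}. At the critical point of the edge--triangle model, \citet{LSSX} found that a finite-size correction to the drift decides between a Gaussian and a quartic limit. \citet{MZ} study critical points of general models.

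Maximizers need not be constant. \citet{CD} showed this for the edge--triangle model with a large negative triangle parameter. Symmetry breaking, and step-function optimizers in particular, also occur in the related variational problems for upper tails \citep{LZ,LIKNY} and for constrained graphs \citep{RS15,KRRS}. These results describe the graph at the level of a law of large numbers. To our knowledge, no fluctuation theorem has been proved for the model \eqref{eq:model} in any phase with a nonconstant maximizer. In particular, it was not known whether the central limit theorem survives symmetry breaking.

We show that in general it does not, and we identify the law that replaces it. Suppose that the maximizer $W$ is a nondegenerate step function with $q$ blocks of masses $\bc^*$. Then every vertex belongs to a well-defined block, and Theorem~\ref{thm:main} gives, in distribution,
\begin{equation}\label{eq:intro}
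 n\{t_F(X)-t_F(W)\}\approx\mu_F+\mathbf v_F\cdot\mathbf U_n+Z_F .
\end{equation}
Here $Z_F$ is normal. The independent vector $\mathbf U_n$, which represents the block sizes minus $n\bc^*$, is a discrete Gaussian on a coset of a lattice. The reason for the second term is simple. Moving one vertex to another block costs $O(1)$ in free energy, yet it can change the edge count by an amount of order $n$, which is the size of the normal fluctuations. Theorems~\ref{thm:triangle} and~\ref{thm:failure} are unconditional applications, one with $\mathbf v_F=0$ and one with $\mathbf v_F\ne0$.

Discrete Gaussians of this kind are known for the filling fractions of multi-cut matrix models \citep{BDE,BG}. They also describe the imbalance of the bipartition of a random triangle-free graph \citep{EKR,JPP}. Our proofs do not use these results.

The starting point is an idea of \citet{LSSX}. They freeze all edges outside a few rows of the adjacency matrix. Since the free rows see the same environment, differences between them can be bounded with no information on the global order parameter. This reduces Stein's identity to a closed equation for that parameter. In their model, the conditional row law satisfies a Dobrushin condition. In a symmetry-broken phase it has $q$ separated modes, so that condition fails. We use the same conditioning in three steps.
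\begin{enumerate}
\item A conditional large deviation bound puts each row in one of the $q$ modes.
\item Two rows in the same mode approximately solve one mean-field equation. Local stability of this equation replaces the Dobrushin condition.
\item Comparison with a product law gives the relative conditional weights of the modes up to a factor $1+o(1)$.
\end{enumerate}
Resampling one edge then gives a differential Stein identity for the block densities, and resampling one row gives a difference identity for the block sizes. Together they determine the limit. Multimodal row laws were used by \citet{BNN} to construct metastable states.

\medskip\noindent\textbf{Notation.}
The logistic function is $\varsigma=(I')^{-1}$. We write $\norm\cdot_r$ for the $L^r$ norm of a random variable and $|\cdot|$ for the Euclidean norm. The statement $A_n=O_L(a_n)$ means that $\norm{A_n}_r=O(a_n)$ for every fixed $r$, and $o_L$ is defined likewise. The symbols $O_P$ and $o_P$ refer to tightness and to convergence in probability. We write $A_n\approx B_n$ if $\E g(A_n)-\E g(B_n)\to0$ for all bounded continuous $g$. Constants $c,C>0$ do not depend on $n$.

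\medskip\noindent\textbf{Organization.}
The results are stated in Section~\ref{sec:main} and deduced in Section~\ref{sec:proofs} from a proposition on conditional means. Section~\ref{sec:tech} states the main technical lemmas, and Section~\ref{sec:techproofs} proves them. The proposition is proved in Section~\ref{sec:prop}, and the remaining lemmas in Section~\ref{sec:rest}.

\section{Main results}\label{sec:main}

A step graphon with $q$ blocks is given by masses $\bc=(c_a)$ and a symmetric matrix $\bp=(p_{ab})$, whose rows we denote by $\bp_a$. Put
\[
 t_F(\bc,\bp)=\sum_{\chi:V(F)\to[q]}\prod_kc_{\chi(k)}\prod_{\{k,l\}\in E(F)}p_{\chi(k)\chi(l)},\qquad
 \phi(\bc,\bp)=\sum_j\beta_jt_{F_j}(\bc,\bp)-\frac12\sum_{a,b}c_ac_bI(p_{ab}).
\]
These are functions of $\bc\in\R^q$ and $(p_{ab})_{a\le b}$. We abbreviate the partial derivatives to $\partial_{c_a}$ and $\partial_{ab}$. The free energy of one additional vertex, joined to block $b$ with density $\rho_b$, is
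\begin{equation}\label{eq:psi}
\begin{aligned}
 \psi(\br;\bc,\bp)&=\psi_0(\br;\bc,\bp)-\sum_bc_bI(\rho_b),\\
 \psi_0(\br;\bc,\bp)&=\sum_j\beta_j\sum_{k\in V(F_j)}\ \sum_{\chi:V(F_j-k)\to[q]}\ \prod_{l\ne k}c_{\chi(l)}\prod_{l\sim k}\rho_{\chi(l)}\prod_{\{l,l'\}\in E(F_j-k)}p_{\chi(l)\chi(l')}.
\end{aligned}
\end{equation}
We call $\bb$ \emph{nondegenerate with $q$ blocks} if the following conditions hold.
\begin{enumerate}
\item[(N1)] Up to equivalence of graphons, $\Phi$ has a unique maximizer $W$. It is a step graphon $(\bc^*,\bp^*)$ with $q$ blocks, where $c_a^*>0$, $0<p^*_{ab}<1$, and the rows $\bp^*_a$ are distinct.
\item[(N2)] The maximizers of $\psi(\br):=\psi(\br;\bc^*,\bp^*)$ on $[0,1]^q$ are exactly $\bp_1^*,\dots,\bp_q^*$, and the Hessian of $\psi$ is negative definite at each of them.
\item[(N3)] The Hessian $\sH$ of $\phi$ at $(\bc^*,\bp^*)$ is negative definite on the directions that preserve $\sum_ac_a$.
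\end{enumerate}
Given (N1), the rows $\bp_a^*$ always maximize $\psi$ (Lemma~\ref{lem:optimal}), and the Hessians are always semidefinite. So (N2) and (N3) exclude only ties and vanishing curvature. An \emph{automorphism} is a permutation of $[q]$ that preserves $\bc^*$ and $\bp^*$.

We first define the blocks of the random graph. For a labeling $\tau:[n]\to[q]$, let $V_a=\tau^{-1}(a)$ and $W^\tau_{uv}=p^*_{\tau(u)\tau(v)}\one\{u\ne v\}$. Set
\[
 D_0=\max_a\Bigl|\frac{|V_a|}n-c_a^*\Bigr|+\max_{A,A'\subset[n]}\frac1{n^2}\Bigl|\sum_{u\in A,\,v\in A'}(x_{uv}-W^\tau_{uv})\Bigr|,\qquad
 D_1=\max_{i,b}\frac1n\Bigl|\sum_{u\in V_b}(x_{iu}-W^\tau_{iu})\Bigr|,
\]
and $D(x,\tau)=\max\{D_0,D_1\}$.

\begin{lemma}\label{lem:labels}
Let $\bb$ be nondegenerate. If $\eps_0$ is small and $n$ is large, any two labelings with $D(x,\cdot)\le\eps_0$ differ by an automorphism. For every $\eps>0$ there is $c>0$ such that $\PP_n(\min_\tau D(X,\tau)>\eps)\le e^{-cn}$ for large $n$.
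\end{lemma}
The proof is in Section~\ref{sec:labels}. Fix a small $\eps_0$. We discard the exponentially unlikely event that no labeling has $D\le\eps_0$, and we choose $\tau$ uniformly among those that do. Thus we work with the joint law
\begin{equation}\label{eq:joint}
 \PP(x,\tau)\propto e^{H_n(x)}\one\{D(x,\tau)\le\eps_0\}.
\end{equation}
Let $\mathcal E_{ab}$ be the set of vertex pairs with labels $a$ and $b$, and define
\[
 \widehat c_a=\frac{|V_a|}n,\qquad \widehat p_{ab}=\frac1{|\mathcal E_{ab}|}\sum_{e\in\mathcal E_{ab}}X_e,\qquad
 \Theta_n=n(\hc-\bc^*,\ \hp-\bp^*).
\]
The first component of $\Theta_n$ lies in $\Lambda_n=\{\mathbf u\in\mathbb Z^q-n\bc^*:\sum_au_a=0\}$.

For $\bc$ near $\bc^*$, let $\bp(\bc)$ be the local maximizer of $\phi(\bc,\cdot)$ near $\bp^*$. Let $\mathsf G$ be the Hessian of $\phi(\bc,\bp(\bc))$, and let $\mathbf v_F$ be the gradient of $t_F(\bc,\bp(\bc))$. Both are taken at $\bc^*$, along the simplex.

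\begin{theorem}\label{thm:main}
Let $\bb$ be nondegenerate.
\begin{enumerate}
\item[(i)] There is a linear form $\mathsf L$, independent of $n$, such that $\Theta_n\approx\Theta_n^\circ$, where $\Theta_n^\circ$ has density proportional to
\[
 \exp\{\tfrac12\sH(\theta,\theta)+\mathsf L(\theta)\}
\]
with respect to counting measure on $\Lambda_n$ times Lebesgue measure on symmetric matrices.
\item[(ii)] There are $\boldsymbol\lambda\in\R^q$ and constants $\mu_F$ such that, for every finite family of graphs $F$,
\[
 \Bigl(n(\hc-\bc^*),\ \bigl(n\{t_F(X)-t_F(W)\}\bigr)_F\Bigr)\approx\Bigl(\mathbf U_n,\ (\mu_F+\mathbf v_F\cdot\mathbf U_n+Z_F)_F\Bigr).
\]
Here $\PP(\mathbf U_n=\mathbf u)\propto\exp\{\frac12\mathsf G(\mathbf u,\mathbf u)+\boldsymbol\lambda\cdot\mathbf u\}$ on $\Lambda_n$. The vector $(Z_F)$ is centered Gaussian and independent of $\mathbf U_n$, with covariances $\nabla_{\bp}t_F^{\top}(-\sH_{\bp\bp})^{-1}\nabla_{\bp}t_{F'}$ evaluated at $(\bc^*,\bp^*)$.
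\item[(iii)] Let $F$ have at least one edge. If $\mathbf v_F=0$, then $n\{t_F(X)-t_F(W)\}$ has a nondegenerate normal limit. If $\mathbf v_F\ne0$, then no centering and scaling of $t_F(X)$ has a nondegenerate normal limit along any subsequence.
\end{enumerate}
\end{theorem}

\begin{remark}
The form $\mathsf L$ collects the finite-size corrections and is not determined by $\phi$ alone. It is the counterpart of the drift correction of \citet{LSSX}. For $q=1$ the lattice is a single point, and the theorem is a central limit theorem. The theorem does not cover degenerate maximizers or maximizers with infinitely many blocks, and it gives no rate of convergence.
\end{remark}

Our first application is to the edge--triangle model, in which $H_n$ equals $h$ times the number of edges plus $\alpha/n$ times the number of triangles.

\begin{theorem}\label{thm:triangle}
For every $h\in\R$ there is $A_0$ such that the edge--triangle model with $\alpha\le-A_0$ is nondegenerate with two blocks, where $c_1^*=c_2^*=1/2$ and $p^*_{11}=p^*_{22}<p^*_{12}$. For each $F$ with at least one edge, $n\{t_F(X)-t_F(W)\}$ has a nondegenerate normal limit. It is asymptotically independent of the imbalance $|V_1|-|V_2|$, which satisfies
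\[
 \PP(|V_1|-|V_2|=j)=\frac{e^{-\vartheta j^2}}{\sum_{k\equiv n\ (\mathrm{mod}\ 2)}e^{-\vartheta k^2}}+o(1),\qquad j\equiv n\pmod 2 .
\]
Here $\vartheta=\vartheta(\alpha,h)>0$, and $\vartheta\to\frac14\log(1+e^h)$ as $\alpha\to-\infty$.
\end{theorem}

The second application has blocks of unequal size. Let $s_*$ be the maximizer of $3s^3-\frac12I(\frac12+s)$ on $[0,\frac12]$. It is shown below to be unique and interior. For a graphon $W$, put $U=W-\frac12$ and $d_U(x)=\int U(x,y)\,dy$. For $0<d_0<s_*$ and $\gamma>0$, consider
\begin{equation}\label{eq:example}
 3\,t_{K_3}(U)-\gamma\int\{d_U(x)^2-d_0^2\}^2\,dx .
\end{equation}
Up to an additive constant, this equals $\sum_j\beta_jt_{F_j}(W)$ for the graphs $K_2,K_{1,2},K_{1,3},K_{1,4},K_3$ and a vector $\bb=\bb(d_0,\gamma)\in\R^5$.

\begin{theorem}\label{thm:failure}
Fix $0<d_0<s_*$ and let $\gamma>0$ be small enough.
\begin{enumerate}
\item[(i)] For all $\bb$ in a neighborhood of $\bb(d_0,\gamma)$, no centering and scaling of the edge count has a nondegenerate normal limit along any subsequence.
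\item[(ii)] If $\bb=\bb(d_0,\gamma)$ and $d_0/s_*$ is irrational, then no centering and scaling of the edge count has a nondegenerate limit in distribution as $n\to\infty$.
\end{enumerate}
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

Extend $H_n$ to a multilinear polynomial with edge variables in $[0,1]$. If the distinct edges $e_1,\dots,e_k$ span $w$ vertices, then
\begin{equation}\label{eq:derivatives}
 |\partial_{e_1}\cdots\partial_{e_k}H_n|\le Cn^{2-w}.
\end{equation}
Put $L_e=\varsigma(\partial_eH_n(X))$ and $\xi_e=X_e-L_e$. For a function $G(x,\tau)$, let $\nabla_eG$ be its value at $x_e=1$ minus its value at $x_e=0$. By \eqref{eq:derivatives}, $c\le L_e\le1-c$ and $\sum_f\sup|\nabla_eL_f|\le C$.

By Lemma~\ref{lem:labels}, $\PP(D>\eps)\le e^{-cn}$ for each $\eps>0$. In particular, $(\hc,\hp)\to(\bc^*,\bp^*)$ in probability. Moreover, outside an event of probability $e^{-cn}$, both values of $x_e$ satisfy the constraint in \eqref{eq:joint}. In that case the conditional law of $X_e$, given the other edges and $\tau$, is Bernoulli$(L_e)$. Resampling this edge gives
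\begin{equation}\label{eq:ibp}
 \E[\xi_eG]=\E[L_e(1-L_e)\nabla_eG]+O(e^{-cn}\sup|G|).
\end{equation}
Note also that $\PP$ is invariant under permutations of the vertices.

\subsection{Proof of Theorem~\ref{thm:main}}

The next proposition describes the effect of resampling an edge or a row. Vertex symmetry turns it into the estimate $\nabla\phi(\hc,\hp)=O_P(1/n)$ along the simplex, which gives tightness. We then show that a subsequential limit, divided by the claimed density, is translation invariant.

Let $\mathcal B$ be generated by the edges and labels of $[n]\setminus\{1\}$. Let $\hc'=\hc-\be_{\tau(1)}/n$, where $\be_a$ is a coordinate vector. Let $\hp'$ be the matrix of block densities after vertex $1$ is deleted.

\begin{proposition}\label{prop:means}
There are constants $b_F$, $\kappa_{ab}$ and $\kappa_a$ with the following properties.
\begin{enumerate}
\item[(i)] $n\{t_F(X)-t_F(\hc,\hp)\}=b_F+o_P(1)$.
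\item[(ii)] The variable $\Xi_{ab}=-n^{-1}\sum_{e\in\mathcal E_{ab}}\xi_e$ is bounded in $L^2$, and
\[
 \Xi_{ab}=p^*_{ab}(1-p^*_{ab})\{n\,\partial_{ab}\phi(\hc,\hp)+\kappa_{ab}\}+o_P(1).
\]
Moreover, $L_{ij}-p^*_{\tau(i)\tau(j)}=o_L(1)$.
\item[(iii)] We have $\hp'-\hp=O_L(n^{-3/2})$. With $\Gamma_a=n\,\partial_{c_a}\phi(\hc',\hp')+\kappa_a$,
\[
 \PP(\tau(1)=a\mid\mathcal B)=\frac{e^{\Gamma_a}}{\sum_be^{\Gamma_b}}+o_P(1).
\]
\end{enumerate}
\end{proposition}
The proof is given in Section~\ref{sec:prop}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Tightness.} Put $\Gamma_a^*=n\,\partial_{c_a}\phi(\hc,\hp)$. By part (iii) of the proposition, there is $C_0$ such that $\max_a|\Gamma_a-\Gamma_a^*|\le C_0$ with probability tending to one. Fix $a$ and $K>0$. The event $E=\{\Gamma_a^*\le\max_b\Gamma_b^*-K\}$ is invariant under vertex permutations, so
\[
 \PP(E,\ \tau(1)=a)=\E[\one_E\,\widehat c_a]\ge c\,\PP(E).
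\]
Up to probability $o(1)$, $E$ is contained in the $\mathcal B$-measurable event $\{\Gamma_a\le\max_b\Gamma_b-K+2C_0\}$. By (iii), the left side is therefore at most $e^{2C_0-K}+o(1)$. Hence $\Gamma_a^*-\Gamma_b^*=O_P(1)$ for all $a,b$. Part (ii) gives $n\,\partial_{ab}\phi(\hc,\hp)=O_P(1)$. Since $(\hc,\hp)\to(\bc^*,\bp^*)$, condition (N3) now yields $\Theta_n=O_P(1)$.

\emph{Identification.} Take a subsequence along which $n\bc^*$ converges modulo $\mathbb Z^q$ and the law of $\Theta_n$ converges to some $\nu$. The first component under $\nu$ lies in a coset $\Lambda$ of $\{\mathbf u\in\mathbb Z^q:\sum_au_a=0\}$. Let $\be_{ab}$ be the coordinate vector of $p_{ab}$, and let $g$ be smooth with compact support.

Flipping an edge of $\mathcal E_{ab}$ moves $\Theta_n$ by $\pm n|\mathcal E_{ab}|^{-1}\be_{ab}$. Apply \eqref{eq:ibp} to $G=n^{-1}\one\{e\in\mathcal E_{ab}\}g(\Theta_n)$ and sum over $e$. This gives
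\[
 -\E[\Xi_{ab}\,g(\Theta_n)]=p^*_{ab}(1-p^*_{ab})\,\E\,\partial_{ab}g(\Theta_n)+o(1).
\]
On the support of $g$ we have $n\,\partial_{ab}\phi(\hc,\hp)=\sH(\be_{ab},\Theta_n)+o(1)$. By (ii),
\begin{equation}\label{eq:stein1}
 \int\bigl[\partial_{ab}g+\{\sH(\be_{ab},\theta)+\kappa_{ab}\}g\bigr]\,d\nu=0.
\end{equation}

Next, put $\Theta_n'=n(\hc'-\bc^*,\hp'-\bp^*)$. It is $\mathcal B$-measurable and equals $\Theta_n-\be_{\tau(1)}+o_P(1)$. Since $\partial_{c_a}\phi(\bc^*,\bp^*)$ does not depend on $a$, part (iii) gives
\[
 \E\Bigl[g(\Theta_n')\,e^{-\sH(\be_a,\Theta_n')-\kappa_a}\one\{\tau(1)=a\}\Bigr]
 =\E\Bigl[\frac{g(\Theta_n')}{\sum_be^{\sH(\be_b,\Theta_n')+\kappa_b}}\Bigr]+o(1).
\]
By vertex symmetry, $\PP(\tau(1)=a\mid\Theta_n)=\widehat c_a$. Passing to the limit, we find that
\begin{equation}\label{eq:stein2}
 c_a^*\,e^{-\kappa_a}\int g(\theta-\be_a)\,e^{-\sH(\be_a,\theta-\be_a)}\,d\nu\quad\text{does not depend on }a.
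\end{equation}

Define $\mathsf L(\be_{ab})=\kappa_{ab}$ and $\mathsf L(\be_a)=\kappa_a-\log c_a^*-\frac12\sH(\be_a,\be_a)$. Put $\mathsf Q(\theta)=\frac12\sH(\theta,\theta)+\mathsf L(\theta)$ and $\nu_0=e^{-\mathsf Q}\nu$. Then \eqref{eq:stein1} reads $\int\partial_{ab}(ge^{\mathsf Q})\,d\nu_0=0$, while \eqref{eq:stein2} says that $\int(ge^{\mathsf Q})(\theta-\be_a)\,d\nu_0$ does not depend on $a$. So $\nu_0$ is invariant under all translations of the matrix component and under the shifts $\be_a-\be_b$. It is therefore a multiple of counting measure on $\Lambda$ times Lebesgue measure. The law of $\Theta_n^\circ$ has the same limit along the subsequence. This proves part (i) of the theorem.

By Proposition~\ref{prop:means}(i) and tightness,
\[
 n\{t_F(X)-t_F(W)\}=b_F+\nabla t_F(\bc^*,\bp^*)\cdot\Theta_n+o_P(1).
\]
Complete the square in the matrix component of $\Theta_n^\circ$. Given the first component $\mathbf u$, it is Gaussian with covariance $(-\sH_{\bp\bp})^{-1}$. Its mean is a constant plus $-\sH_{\bp\bp}^{-1}\sH_{\bp\bc}\mathbf u$, and the latter is the derivative of $\bp(\bc)$ in the direction $\mathbf u$. The remaining quadratic form in $\mathbf u$ is $\mathsf G$. This proves part (ii).

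If $F$ has an edge, then $\nabla_{\bp}t_F\ne0$, so $Z_F$ is nondegenerate. The case $\mathbf v_F=0$ of part (iii) follows. Let $\mathbf v_F\ne0$. Every subsequence has a further subsequence along which $n\{t_F(X)-t_F(W)\}$ converges to the sum of $Z_F$ and an independent, nonconstant, discrete variable. By Cram\'er's decomposition theorem, this sum is not normal. The convergence of types theorem then rules out a normal limit under any other normalization.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:triangle}}

For large negative $\alpha$, the maximizers are known to be nearly bipartite. We upgrade this to an exact two-block structure by studying individual rows, and then check the Hessians.

For a graphon $W'$ and a measurable $f:[0,1]\to[0,1]$, define $\psi_{0,W'}(f)$ and $\psi_{W'}(f)$ as in \eqref{eq:psi}, with integrals in place of sums. The following optimality condition is closely related to those used for constrained graphons by \citet{RS24}. It is proved in Section~\ref{sec:variational}.

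\begin{lemma}\label{lem:optimal}
If $W'$ maximizes $\Phi$, then almost every row $W'(x,\cdot)$ maximizes $\psi_{W'}$. Every maximizer $f$ of $\psi_{W'}$ satisfies $f=\varsigma(\nabla\psi_{0,W'}(f))$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Write $A=-\alpha$, $p=\varsigma(h)$, $k(u)=hu-I(u)$ and $\mu=\max k=k(p)=\log(1+e^h)$. In this proof $o(1)$ refers to $A\to\infty$, uniformly over maximizers $W$ of $\Phi$. We have
\[
 \Phi(W)=\frac12\iint k(W)-\frac A6t_{K_3}(W),\qquad \psi_W(f)=\int k(f)-\frac A2\langle f,Wf\rangle .
\]
Split $[0,1]$ into halves $S_1,S_2$. Let $W_0$ equal $p$ between the halves and $0$ within them. By \citet[Theorem~7.1]{CD}, after a rearrangement $W$ is within $o(1)$ of $W_0$ in cut norm, and $\Phi(W)\to\mu/4$. The functional $\iint k(W)$ is upper semicontinuous in cut norm, so $A\,t_{K_3}(W)\to0$. Averaging over rows and using Lemma~\ref{lem:optimal}, we get
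\[
 \max\psi_W=2\Phi(W)-\frac A6t_{K_3}(W)=\frac\mu2+o(1).
\]

Let $f$ maximize $\psi_W$. Then $\int k(f)\ge\mu/2-o(1)$ and $\langle f,Wf\rangle\le2\mu/A$. The second bound gives $\int_{S_1}f\cdot\int_{S_2}f=o(1)$. On a half where $\int f=o(1)$, Jensen's inequality gives $\int k(f)\le o(1)$. On the other half, the first bound then forces $f=p+o(1)$ in $L^1$.

Call $f$ of the first kind if it is near $p\one_{S_2}$ in $L^1$, and of the second kind if it is near $p\one_{S_1}$. Let $S_a'$ be the set of points whose rows are of kind $a$. By closeness in cut norm, $S_a'$ differs from $S_a$ in measure $o(1)$.

Every maximizer satisfies $f=\varsigma(h-A\,Wf)$. Put $\eta=e^{-Ap^2/3}$. If $f$ is of the first kind, then $Wf\ge p^2/2-o(1)$ on $S_1'$, so $f\le\eta$ there. The same holds for the second kind on $S_2'$. In particular, $W\le\eta$ on $S_1'\times S_1'$ and on $S_2'\times S_2'$. For $f$ of the first kind it follows that $Wf\le\eta$ and $|f-p|\le A\eta$ on $S_2'$.

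Let $f,f'$ be maximizers of the first kind, and let $\Delta_a$ be the essential supremum of $|f-f'|$ on $S_a'$. Since $\varsigma'\le\varsigma\le1$,
\[
 \Delta_1\le A\eta(\Delta_1+\Delta_2),\qquad \Delta_2\le A(\Delta_1+\eta\Delta_2).
\]
As $A^2\eta\to0$, we get $f=f'$ for large $A$. The second kind is treated in the same way. Thus $\psi_W$ has exactly two maximizers, and $W$ is a two-block graphon. For any fixed $\eps>0$ and large $A$, its parameters lie in the convex set
\[
 \mathcal O=\{|c_1-\tfrac12|\le\eps,\ |p_{12}-p|\le\eps,\ 0<p_{11},p_{22}\le\eta\},\qquad c_2=1-c_1 .
\]

On $\mathcal O$ we have $\phi=c_1c_2k(p_{12})+\frac12\sum_ac_a^2k(p_{aa})-\frac A6t_{K_3}$, and every monomial of $t_{K_3}$ contains $p_{11}$ or $p_{22}$. The Hessian in $(c_1,p_{12})$ is therefore that of $c_1c_2k(p_{12})$ plus $o(1)$. It is uniformly negative definite if $\eps$ is small. The second derivative in $p_{aa}$ is at most $-c/p_{aa}$, and the mixed derivatives involving $p_{aa}$ are $O(A+\log(1/p_{aa}))$. Since $p_{aa}\{A+\log(1/p_{aa})\}^2=o(1)$, the full Hessian is negative definite on $\mathcal O$. So the maximizer is unique and is invariant under exchanging the blocks. This proves (N1) and (N3).

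The Hessian of $\psi$ at $\bp_1^*$ has diagonal entries at most $-1/(2p_{11}^*)$ and $-2$, and its off-diagonal entry is $O(A)$. It is negative definite because $A^2p^*_{11}\to0$. This proves (N2).

The function $t_F(\bc,\bp(\bc))$ is symmetric under $c_1\leftrightarrow c_2$, so $\mathbf v_F=0$. The law of $|V_1|-|V_2|=2n(\widehat c_1-\frac12)$ is symmetric, so the linear term in the law of $\mathbf U_n$ vanishes. Theorem~\ref{thm:main} now gives the limit laws. The constant $-8\vartheta$ is the second derivative of $\phi(\bc,\bp(\bc))$ in $c_1$, and by the estimates above it tends to $-2\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:failure}}

The first term in \eqref{eq:example} forces two blocks of arbitrary sizes, by a rank-one argument in the spirit of \citet{RS15}. The second term fixes the sizes. To pass to nearby parameters we use the following lemma, proved in Section~\ref{sec:variational}.

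\begin{lemma}\label{lem:open}
The set of $\bb$ that are nondegenerate with $q$ blocks is open. On this set $(\bc^*,\bp^*)$ and $\mathbf v_F$ are continuous, for a suitable local ordering of the blocks.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Put $J(s)=I(\frac12+s)$ and $\varphi(s)=3s^3-\frac12J(s)$. The series of $J'(s)=2\operatorname{artanh}(2s)$ has only odd powers, with positive coefficients. Hence $J$ is strictly convex as a function of $s^2$, and $J'(s)/s$ is strictly increasing. Also, $J'(s)/s^2$ is strictly convex on $(0,\frac12)$ and diverges at both ends.

We have $\varphi'(s)=\frac12s^2\{18-J'(s)/s^2\}$ and $\varphi(\frac12)=\frac38>\frac12\log2=\varphi(0)$. Therefore $\varphi$ has a unique maximizer $s_*$. It is interior, and
\begin{equation}\label{eq:sstar}
 J'(s_*)=18s_*^2,\qquad J''(s_*)>36s_* .
\end{equation}

Let $s$ be the $L^2$ norm of $U$. The eigenvalues of $U$ give $t_{K_3}(U)\le s^3$, and Jensen's inequality gives $\iint J(U)\ge J(s)$. So $\Phi\le\varphi(s_*)$, with the energy normalized as in \eqref{eq:example}. Equality holds exactly when $U=s_*\,v\otimes v$ with $|v|=1$ and $|\int v|=d_0/s_*$. This proves (N1), with
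\[
 c_1^*=\tfrac12(1+d_0/s_*),\qquad p^*_{ab}=\tfrac12+s_*v_av_b,\qquad v_1=1,\quad v_2=-1.
\]

Write $\rho_b=\frac12+v_bw_b$ and $\bar w=\sum_bc_b^*w_b$. Since $d_U^2=d_0^2$ everywhere, up to an additive constant we have
\[
 \psi(\br)=9s_*\bar w^2-\sum_bc_b^*J(w_b)-\gamma\Bigl\{\Bigl(\sum_bc_b^*v_bw_b\Bigr)^2-d_0^2\Bigr\}^2 .
\]
By Jensen's inequality and \eqref{eq:sstar}, the sum of the first two terms is maximal exactly at $w\equiv\pm s_*$, and its Hessian there is negative definite. The last term attains its maximum $0$ at both points. This proves (N2).

For (N3), write $p_{ab}=\frac12+v_av_b(s_*+\omega_{ab})$, and first take $\gamma=0$. At $\omega=0$, the function $\phi$ is constant on the simplex and its gradient in $\omega$ vanishes for every $\bc$. So all second derivatives involving $\bc$ vanish. The Hessian in $\omega$ is
\[
 18s_*\sum_ac_a^*\Bigl(\sum_bc_b^*\omega_{ab}\Bigr)^2-\frac12J''(s_*)\sum_{a,b}c_a^*c_b^*\omega_{ab}^2,
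\]
which is negative definite by \eqref{eq:sstar}. The term with $\gamma$ adds a negative semidefinite form. This form is strictly negative in the pure $\bc$ direction, because $d_U^2=s_*^2(c_1-c_2)^2$ at $\omega=0$. This proves (N3).

The mixed block $\sH_{\bp\bc}$ is $O(\gamma)$, so the derivative of $\bp(\bc)$ is $O(\gamma)$. At $\omega=0$ the edge density is $\frac12+s_*(c_1-c_2)^2$. Hence the derivative of $t_{K_2}(\bc,\bp(\bc))$ in $c_1$ is $v=4d_0+O(\gamma)$, which is nonzero for small $\gamma$. Part (i) follows from Lemma~\ref{lem:open} and Theorem~\ref{thm:main}(iii).

For (ii), the first coordinate of $\mathbf U_n$ has weights $e^{-\vartheta(u-u_0)^2}$ on $\mathbb Z-nc_1^*$, for some $\vartheta>0$ and $u_0$. Since $c_1^*$ is irrational, this coset converges to $u_0+\mathbb Z$ along one subsequence and to $u_0+\frac12+\mathbb Z$ along another. In the first case, Poisson summation shows that the characteristic function of the limit in \eqref{eq:intro} has no real zero. In the second case it vanishes at $\pi/v$. The two limits are of different types, and the convergence of types theorem gives (ii).
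\end{proof}

\section{Main technical lemmas}\label{sec:tech}

The first lemma bounds sums of the noise variables $\xi_e$. It is a moment version of the exchangeable-pair argument of \citet{Ch}, and it needs no high-temperature condition.

\begin{lemma}\label{lem:noise}
Let $\mathcal E$ be a deterministic set of $m$ edges, and let $G_f(x,\tau)$, $f\in\mathcal E$, be bounded by a fixed power of $n$. Let $r\ge2$ be even and $K\ge n^{-C}$. Suppose that, for all $e,f\in\mathcal E$,
\[
 \norm{G_f}_r\le K,\qquad \norm{\nabla_eG_f}_r\le Km^{-1/2},\qquad
 \Bigl\lVert\sum_{f'\in\mathcal E}\xi_{f'}\nabla_eG_{f'}\Bigr\rVert_r\le K .
\]
Then $\norm{\sum_{f\in\mathcal E}\xi_fG_f}_r\le C_r\sqrt m\,K$.
\end{lemma}

Taking $G_f=\one\{f\in\mathcal E_{ab}\}$ shows that $\Xi_{ab}=O_L(1)$.

The second lemma is the analogue of the bound on differences of local fields in \citet{LSSX}. For $e\in\mathcal E_{ab}$, put
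\[
 \delta_e=L_e-\widehat p_{ab},\qquad Y_e=X_e-\widehat p_{ab}=\xi_e+\delta_e,\qquad Y_{ii}=0 .
\]
The centering is at the empirical density, so no bound on $\hp-\bp^*$ or $\hc-\bc^*$ is involved.

\begin{lemma}\label{lem:contrast}
For distinct $i,j,u$, we have $\one\{\tau(i)=\tau(j)\}(L_{iu}-L_{ju})=O_L(n^{-1/2})$. Consequently, $\delta_e=O_L(n^{-1/2})$.
\end{lemma}

A \emph{pattern} is a finite simple graph $F$ whose vertices are divided into roots and free vertices. Every free vertex has a color in $[q]$ and has positive degree. Suppose there are $w$ free vertices, and fix distinct images $\mathbf i$ for the roots. Define
\[
 Y_F(\mathbf i)=n^{-w}\sum_\varphi\prod_{e\in E(F)}Y_{\varphi(e)},
\]
where $\varphi$ runs over the injective extensions that send each free vertex of color $a$ into $V_a$.

\begin{lemma}\label{lem:patterns}
Every pattern satisfies $Y_F(\mathbf i)=O_L(n^{-\min\{w,2\}/2})$. If $F$ has no roots and $w=2$ or $w\ge4$, then $Y_F=O_L(n^{-3/2})$.
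\end{lemma}

Thus the only unrooted patterns visible on the scale $n^{-1}$ are the path on three vertices and the triangle.

We also record a deterministic estimate for rows. Let $U$ be $[n]$ with one or two vertices removed, and let $B$ be a graph on $U$. For $z\in[0,1]^U$, let $R(z)$ be the increase in $H_n$ when one removed vertex is joined to $B$ with edge weights $z$. Suppose that $B$ has a labeling $\tau$ with $D_0\le\eps$, and let $\bar z$ be the vector of block averages of $z$. Write $\partial_b$ for $\partial/\partial\rho_b$. Uniformly over $z$ and over $w,w'\in[-1,1]^U$, for $n\ge1/\eps$,
\begin{equation}\label{eq:counting}
\begin{aligned}
 R(z)&=n\psi_0(\bar z)+O(\eps n),\\
 w\cdot\nabla R(z)&=\sum_uw_u\frac{\partial_{\tau(u)}\psi_0(\bar z)}{c^*_{\tau(u)}}+O(\eps n),\\
 w^\top\nabla^2R(z)\,w'&=\frac1n\sum_{u,v}w_uw_v'\frac{\partial_{\tau(u)}\partial_{\tau(v)}\psi_0(\bar z)}{c^*_{\tau(u)}c^*_{\tau(v)}}+O(\eps n).
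\end{aligned}
\end{equation}
Indeed, each left side is a combination of subgraph counts in $B$ with bounded vertex weights. Replace the edges of $B$ by those of $W^\tau$, one factor at a time, as in the usual counting lemma. The resulting sums factor into block averages.

Finally, define $q\times q$ matrices $\sj^a$ and $\Delta^a$ by
\[
 \sj^a_{bd}=\frac{\partial_b\partial_d\psi_0(\bp_a^*)}{c_b^*c_d^*},\qquad
 \Delta^a=\operatorname{diag}\bigl(c_b^*p^*_{ab}(1-p^*_{ab})\bigr)_b .
\]
By (N2),
\begin{equation}\label{eq:stable}
 \partial_b\psi_0(\bp_a^*)=c_b^*I'(p^*_{ab}),\qquad (\Delta^a)^{-1}-\sj^a\ \text{ is positive definite}.
\end{equation}

\section{Proofs of the lemmas in Section~\ref{sec:tech}}\label{sec:techproofs}

\subsection{Proof of Lemma~\ref{lem:noise}}

Let $G^e$ denote the value of $G$ after the edge $e$ is flipped. Then $|G^e|\le|G|+|\nabla_eG|$ and $\nabla_e(GG')=G\,\nabla_eG'+(G')^e\,\nabla_eG$. For $S=\sum_f\xi_fG_f$ this gives
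\begin{equation}\label{eq:gradS}
 \nabla_eS=\sum_f\xi_f\nabla_eG_f+\sum_fG_f^e\,\nabla_e\xi_f .
\end{equation}
Since $\sum_f\sup|\nabla_e\xi_f|\le C$, we have $\norm{\nabla_eS}_r\le CK$. By \eqref{eq:ibp},
\[
 \E S^r\le\sum_e\E\bigl[\,|G_e|\,|\nabla_e(S^{r-1})|+|S^e|^{r-1}|\nabla_eG_e|\,\bigr]+O(e^{-cn}).
\]
Here $|\nabla_e(S^{r-1})|\le C|\nabla_eS|(|S|+|\nabla_eS|)^{r-2}$. With $s=\norm S_r+K$, H\"older's inequality yields
\[
 \norm S_r^r\le CmK^2s^{r-2}+C\sqrt m\,Ks^{r-1}+O(e^{-cn}),
\]
and the claim follows.\qed

\subsection{Proof of Lemma~\ref{lem:contrast}}\label{sec:contrast}

We show that the conditional means of rows $i$ and $j$ solve the same equation, up to errors of order $n^{-1/2}$. We then invert its linearization.

Let $U=[n]\setminus\{i,j\}$, and define $R$ from the restriction of $X$ to $U$. Put $z^i=(X_{iu})_{u\in U}$ and $\lambda^i=(L_{iu})_{u\in U}$, and likewise for $j$. By \eqref{eq:derivatives}, $I'(\lambda^i_u)=\partial_uR(z^i)+O(n^{-1})$. Moreover,
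\[
 \partial_uR(z^i)-\partial_uR(\lambda^i)=\sum_{v\in U}\xi_{iv}G_v,\qquad
 G_v=\int_0^1\partial_u\partial_vR(\lambda^i+s(z^i-\lambda^i))\,ds .
\]
We have $|G_v|\le C/n$. Flipping an edge $iv'$ with $v'\in U$ moves the argument of $R$ by at most $C$ in $\ell^1$, so $|\nabla_{iv'}G_v|\le C/n^2$. Lemma~\ref{lem:noise}, with $K=C/n$, gives
\[
 \lambda^i_u=\varsigma(\partial_uR(\lambda^i))+O_L(n^{-1/2}).
\]
The same equation holds for $\lambda^j$, with the same $R$. Subtracting the two equations in the form $I'(\lambda_u)=\partial_uR(\lambda)+O_L(n^{-1/2})$, we obtain
\begin{equation}\label{eq:linear}
 \lambda^i-\lambda^j=\mathsf D\mathsf J(\lambda^i-\lambda^j)+\epsilon,\qquad \epsilon_u=O_L(n^{-1/2}).
\end{equation}
Here $\mathsf J$ is the average of $\nabla^2R$ over the segment from $\lambda^j$ to $\lambda^i$, and its entries are $O(1/n)$. The matrix $\mathsf D$ is diagonal, and $\mathsf D_{uu}^{-1}$ is the average of $I''$ between $\lambda^j_u$ and $\lambda^i_u$.

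Work on the event $\{D\le\eps,\ \tau(i)=\tau(j)=a\}$, where $\eps$ is a small constant. The block averages of $z^i$ are $\bp_a^*+O(\eps)$. By the second line of \eqref{eq:counting} and by \eqref{eq:stable},
\begin{equation}\label{eq:l1}
 \sum_u|\lambda^i_u-p^*_{a\tau(u)}|\le C\eps n ,
\end{equation}
and the same holds for $\lambda^j$. Put
\[
 \mathsf J^*_{uv}=n^{-1}\sj^a_{\tau(u)\tau(v)},\qquad \mathsf D^*=\operatorname{diag}\bigl(p^*_{a\tau(u)}(1-p^*_{a\tau(u)})\bigr)_u .
\]
By the third line of \eqref{eq:counting}, $\mathsf J-\mathsf J^*$ has norm $O(\eps n)$ from $\ell^\infty$ to $\ell^1$. Its norm from $\ell^1$ to $\ell^\infty$ is $O(1/n)$. By the Riesz--Thorin theorem, its norm on $\ell^2$ is $O(\sqrt\eps)$. By \eqref{eq:l1}, the Hilbert--Schmidt norm of $(\mathsf D-\mathsf D^*)\mathsf J$ is also $O(\sqrt\eps)$. Hence $\norm{\mathsf D\mathsf J-\mathsf D^*\mathsf J^*}_{\rm op}\le C\sqrt\eps$.

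The matrix $\mathrm{Id}-\mathsf D^*\mathsf J^*$ is the identity on vectors with zero block sums. On the orthogonal space of block-constant vectors, it is conjugate to $\mathrm{Id}-\Delta^a\sj^a$ up to $O(\eps)$, and this is invertible by \eqref{eq:stable}. For small $\eps$ we conclude that
\begin{equation}\label{eq:inverse}
 \norm{(\mathrm{Id}-\mathsf D\mathsf J)^{-1}}_{\rm op}\le C .
\end{equation}
Thus $|\lambda^i-\lambda^j|\le C|\epsilon|$, and $|\epsilon|=O_L(1)$. Returning to \eqref{eq:linear}, we get $|\lambda^i_u-\lambda^j_u|\le Cn^{-1/2}|\epsilon|+|\epsilon_u|$. Since $\PP(D>\eps)\le e^{-cn}$, the first claim follows.

Moving one endpoint at a time gives $L_e-L_f=O_L(n^{-1/2})$ on the event that $e$ and $f$ lie in the same set $\mathcal E_{ab}$. Now average over $f$. The average of $L_f$ over $\mathcal E_{ab}$ equals $\widehat p_{ab}+n\Xi_{ab}/|\mathcal E_{ab}|=\widehat p_{ab}+O_L(n^{-1})$. This proves the second claim.\qed

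\subsection{Proof of Lemma~\ref{lem:patterns}}

We first prove by induction on $w$ that
\begin{equation}\label{eq:claim}
 Y_F(\mathbf i)=O_L(n^{-w/2})\quad\text{if $w\le3$ and every free vertex is joined to a root by a path.}
\end{equation}
The case $w=0$ is trivial. For $w\ge1$, choose a free vertex $k$ adjacent to a root, and let $i$ be the image of that root. Then
\[
 Y_F(\mathbf i)=\frac1n\sum_u(\xi_{iu}+\delta_{iu})G_u .
\]
The sum is over vertices $u$ outside $\mathbf i$. The factor $G_u$ is a color indicator times $Y_{F'}(\mathbf i,u)$, where $F'$ is obtained by deleting the chosen edge and making $k$ a root. By induction, $G_u=O_L(K)$ with $K=n^{-(w-1)/2}$. By Lemma~\ref{lem:contrast}, the terms with $\delta_{iu}$ contribute $O_L(n^{-w/2})$.

For the terms with $\xi_{iu}$, we check the hypotheses of Lemma~\ref{lem:noise}. Flipping $iv$ changes $\hp$ by $O(n^{-2})$. Hence $\nabla_{iv}G_u$ equals $O(n^{-2})$ plus one term for each free vertex $k'\ne k$ adjacent to the chosen root, in which $k'$ is sent to $v$. Up to color indicators, such a term is $n^{-1}Y_{F''}(\mathbf i,u,v)$, where $F''$ has $w-2$ free vertices. By induction, and since $w\le3$, we get $\nabla_{iv}G_u=O_L(Kn^{-1/2})$.

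The sum $n^{-1}\sum_uY_{iu}Y_{F''}(\mathbf i,u,v)$, over $u$ with the color of $k$, is a pattern sum rooted at $(\mathbf i,v)$ with $w-1$ free vertices. It is therefore $O_L(K)$. The same sum with $\delta_{iu}$ in place of $Y_{iu}$ is $O_L(K)$ by Lemma~\ref{lem:contrast}. Subtracting gives $\sum_u\xi_{iu}\nabla_{iv}G_u=O_L(K+n^{-1})=O_L(K)$. Lemma~\ref{lem:noise} now proves \eqref{eq:claim}.

Suppose next that there are two free vertices and that they form a component of $F$. The sum of $Y_e$ over $\mathcal E_{ab}$ is zero, and we omit only the pairs that meet $\mathbf i$. So \eqref{eq:claim} with $w=1$ gives
\begin{equation}\label{eq:singleedge}
 Y_F(\mathbf i)=O_L(n^{-3/2}).
\end{equation}

In general we may turn any free vertices into roots, average over their images, and apply Minkowski's inequality. If some component of $F$ is an edge with two free endpoints, keep only these free and use \eqref{eq:singleedge}. Otherwise \eqref{eq:claim} applies when any one or two vertices are kept free. If $F$ is unrooted and $w\ge4$, it also applies when we keep three vertices that do not form a component.\qed

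\section{Proof of Proposition~\ref{prop:means}}\label{sec:prop}

We expand all subgraph counts around the empirical block densities. The only terms of order $n^{-1}$ that are not immediately deterministic come from paths and triangles. They satisfy a closed linear system, which \eqref{eq:stable} allows us to solve. This proves (i) and (ii). For (iii), we evaluate the conditional partition function of a row near each of its modes.

\medskip\noindent\emph{Step 1: expansions.}
Consider a normalized count of injective copies of a graph in $X$, with some vertices rooted and the others restricted to prescribed blocks. Substitute $X_e=\widehat p_{ab}+Y_e$ and expand. The count becomes a finite linear combination of pattern sums. Each coefficient is a product of entries of $\hp$ and normalized falling factorials of block sizes. It is thus a polynomial in $(\hc,\hp,1/n)$, determined by the labels of the roots. In particular, for an unrooted count $t$, Lemma~\ref{lem:patterns} gives
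\begin{equation}\label{eq:expansion}
 t(X)=t(\hc,\hp)+\frac{\mathsf a_0(\hc,\hp)}n+\sum_F\mathsf a_F(\hc,\hp)\,Y_F+O_L(n^{-3/2}).
\end{equation}
The sum is over colored three-vertex paths and triangles, for which $Y_F=O_L(n^{-1})$.

Put $\mathsf f_{ab}(\bc,\bp)=c_b^{-1}\partial_b\psi_0(\bp_a;\bc,\bp)$. Let $m_{ab}=c_ac_b$ for $a\ne b$, and $m_{aa}=c_a^2/2$. Direct differentiation gives
\begin{equation}\label{eq:identities}
 \partial_{c_a}\phi(\bc,\bp)=\psi(\bp_a;\bc,\bp),\qquad \partial_{ab}\phi(\bc,\bp)=m_{ab}\{\mathsf f_{ab}-I'(p_{ab})\}.
\end{equation}
We sum the identity $I'(L_e)=\partial_eH_n(X)$ over $\mathcal E_{ab}$. Taylor's formula and Lemma~\ref{lem:contrast} give
\begin{equation}\label{eq:drift}
 \frac1n\sum_{e\in\mathcal E_{ab}}\partial_eH_n(X)=\frac{|\mathcal E_{ab}|}nI'(\widehat p_{ab})+I''(\widehat p_{ab})\,\Xi_{ab}+\frac{I'''(\widehat p_{ab})}{2n}\sum_{e\in\mathcal E_{ab}}\delta_e^2+O_L(n^{-1/2}).
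\end{equation}
The left side is $n$ times a combination of unrooted counts. Its leading term in \eqref{eq:expansion} is $n\,m_{ab}\mathsf f_{ab}$, evaluated at $(\hc,\hp)$. Also $|\mathcal E_{ab}|=n^2m_{ab}-\one\{a=b\}\,n\widehat c_a/2$. All other terms are $O_L(1)$, so
\begin{equation}\label{eq:approxcritical}
 \mathsf f_{ab}(\hc,\hp)-I'(\widehat p_{ab})=O_L(n^{-1}).
\end{equation}

The patterns with one free vertex and at most two roots are expressed through
\[
 \zeta_{i,d}=n^{-1/2}\sum_{u\in V_d}Y_{iu},\qquad \omega_{ij,d}=n^{-1/2}\sum_{u\in V_d}Y_{iu}Y_{ju}.
\]
Both are $O_L(1)$. Expand $\partial_{ij}H_n(X)$ with roots $i,j$, and use \eqref{eq:approxcritical}. When $\tau(i)=a$ and $\tau(j)=b$, we obtain
\begin{equation}\label{eq:delta}
 \sqrt n\,\delta_{ij}=p^*_{ab}(1-p^*_{ab})\sum_d\bigl(\sj^a_{bd}\,\zeta_{i,d}+\sj^b_{ad}\,\zeta_{j,d}+\mathsf k_{abd}\,\omega_{ij,d}\bigr)+o_L(1),
\end{equation}
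with deterministic coefficients $\mathsf k_{abd}$.

\medskip\noindent\emph{Step 2: laws of large numbers.}
For an array $G_{ij}$, write $[G]_{ab}=n^{-2}\sum G_{ij}$, where the sum is over distinct $i\in V_a$ and $j\in V_b$. We use the identity $Y_e^2=\widehat p_{ab}(1-\widehat p_{ab})+(1-2\widehat p_{ab})Y_e$ for $e\in\mathcal E_{ab}$.

Expand $[\omega_{ij,d}\,\omega_{ij,d'}]_{ab}$ as a sum over four vertices. The terms with distinct vertices give $n$ times a four-cycle pattern, which is $o_L(1)$ by Lemma~\ref{lem:patterns}. The remaining terms give $\one\{d=d'\}\,n^{-3}\sum Y_{iu}^2Y_{ju}^2$, which converges to a constant. In $[\zeta_{i,d}\,\omega_{ij,d'}]_{ab}$, the distinct vertices give $n$ times a four-vertex path. The remaining terms are $n^{-3}\sum Y_{iu}^2Y_{ju}$ and a triangle pattern. All three are $o_L(1)$. Finally, $[\zeta_{i,d}\,\zeta_{j,d'}]_{ab}=o_L(1)$, because $\sum_{j\in V_b}\zeta_{j,d'}=0$.

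It remains to study $C^a_{bd}=n^{-1}\sum_{i\in V_a}\zeta_{i,b}\zeta_{i,d}$. Let $F$ be the path with center of color $a$ and ends of colors $b,d$. Then
\begin{equation}\label{eq:pathC}
 nY_F=C^a_{bd}-c_a^*\Delta^a_{bd}+o_L(1).
\end{equation}
For this path, or for the triangle with colors $a,b,d$, single out the edge with colors $a,b$. This gives
\[
 nY_F=\frac1n\sum_{i\ne j}(\xi_{ij}+\delta_{ij})G_{ij}.
\]
Here $G_{ij}$ vanishes unless $i\in V_a$ and $j\in V_b$. In that case it equals $n^{-1/2}\zeta_{i,d}+O(n^{-1})$ for the path and $n^{-1/2}\omega_{ij,d}$ for the triangle.

Let $S=\sum\xi_{ij}G_{ij}$. We have $\sum_{i,j}|\nabla_eG_{ij}|\le C$ and $|\nabla_{ij}G_{ij}|\le Cn^{-2}$, so $|\nabla_eS|\le C$ by \eqref{eq:gradS}. Then \eqref{eq:ibp} gives
\[
 \E S^2\le C\sum_{i,j}\E|G_{ij}|+C(\E|S|+1),
\]
whence $\E S^2=O(n^{3/2})$ and $S/n=o_P(1)$. In the sum with $\delta_{ij}$, insert \eqref{eq:delta}.

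For the triangle, the result involves only the averages evaluated above, so $nY_F$ converges to a constant. For the path, the result is $nY_F=(\Delta^a\sj^aC^a)_{bd}+o_P(1)$. With \eqref{eq:pathC}, this gives
\[
 C^a=c_a^*\Delta^a+\Delta^a\sj^aC^a+o_P(1),\qquad\text{and so}\qquad
 C^a\to c_a^*\{(\Delta^a)^{-1}-\sj^a\}^{-1}
\]
in probability, by \eqref{eq:stable}. Thus $nY_F$ converges to a constant for the path as well. By \eqref{eq:delta}, so does $n^{-1}\sum_{e\in\mathcal E_{ab}}\delta_e^2$.

Now \eqref{eq:expansion} shows that every unrooted count $t$ satisfies
\begin{equation}\label{eq:lln}
 n\{t(X)-t(\hc,\hp)\}\to\text{a constant}\quad\text{in probability}.
\end{equation}
This proves (i). Inserting \eqref{eq:lln} into \eqref{eq:drift} and using \eqref{eq:identities} gives the expansion in (ii). The other assertions of (ii) follow from Lemmas~\ref{lem:noise} and~\ref{lem:contrast}.

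\medskip\noindent\emph{Step 3: the conditional law of a row.}
Deleting vertex $1$ removes $O_L(\sqrt n)$ from each block sum of $Y$. Hence $\hp'-\hp=O_L(n^{-3/2})$. Centering at $\hp'$ instead of $\hp$ therefore changes every pattern sum by $O_L(n^{-3/2})$. Omitting the embeddings through vertex $1$ changes an unrooted pattern sum by $O_L(n^{-3/2})$, and a rooted one by $O(n^{-1})$. So \eqref{eq:approxcritical}, \eqref{eq:lln} and the limits in Step~2 remain valid for the graph on $U=[n]\setminus\{1\}$, as does the first bound in Lemma~\ref{lem:patterns}. We mark the corresponding $\mathcal B$-measurable quantities with primes.

Define $R$ from this graph, and fix $a$. Put $\rho_u=\widehat p'_{a\tau(u)}$ and $\eta=z-\rho$, and let $\mathbb Q_a$ be the product Bernoulli law with means $\rho_u$. For $z\in\{0,1\}^U$ we have the exact identity
\begin{equation}\label{eq:tilt}
 e^{R(z)}=e^{\mathcal R_a}\,\mathbb Q_a(z)\,e^{\Psi_a(z)},
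\end{equation}
where
\[
 \mathcal R_a=R(\rho)-\sum_uI(\rho_u),\qquad \Psi_a(z)=R(z)-R(\rho)-\sum_uI'(\rho_u)\eta_u .
\]
The quantity $R(\rho)$ is $n$ times a combination of unrooted counts. By \eqref{eq:lln} and \eqref{eq:identities},
\begin{equation}\label{eq:Ra}
 \mathcal R_a=n\,\partial_{c_a}\phi(\hc',\hp')+\kappa_a'+o_P(1)
\end{equation}
for a constant $\kappa_a'$.

We first bound $\Psi_a$ at the true row, on the event $\tau(1)=a$. Expand $R(z)-R(\rho)$ into patterns rooted at vertex $1$. Those with two or more free vertices contribute $n\cdot O_L(n^{-1})$. Those with one free vertex combine with $-\sum_uI'(\rho_u)\eta_u$. By \eqref{eq:approxcritical}, they leave block sums of $\eta$ multiplied by $O_L(n^{-1})$. Hence
\begin{equation}\label{eq:tightPsi}
 \one\{\tau(1)=a\}\,\Psi_a=O_L(1).
\end{equation}

Next we find the law of $\Psi_a$ under $\mathbb Q_a$, given $\mathcal B$. It is a multilinear polynomial in the independent centered variables $\eta_u$. By \eqref{eq:derivatives}, the part of degree $k\ge3$ has variance $O(n^{2-k})$. By Lemma~\ref{lem:patterns} and \eqref{eq:approxcritical}, the linear and quadratic coefficients are
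\[
 \partial_uR(\rho)-I'(\rho_u)=\frac1{\sqrt n}\Bigl\{\sum_d\mathsf g_{\tau(u)d}\,\zeta'_{u,d}+o_L(1)\Bigr\},\qquad
 \partial_u\partial_vR(\rho)=\frac1n\bigl\{\sj^a_{\tau(u)\tau(v)}+\widetilde{\mathsf g}_{\tau(u)\tau(v)}Y'_{uv}+o_L(1)\bigr\}.
\]
The arrays $\mathsf g,\widetilde{\mathsf g}$ are deterministic. The errors contribute $o_P(1)$ to the conditional variance. With $S_b=n^{-1/2}\sum_{u\in V_b\cap U}\eta_u$, we get
\begin{equation}\label{eq:Psi}
 \Psi_a=\frac12S^\top\sj^aS-\frac12\operatorname{tr}(\sj^a\Delta^a)
 +\frac1{\sqrt n}\sum_{u,d}\mathsf g_{\tau(u)d}\,\zeta'_{u,d}\,\eta_u
 +\frac1n\sum_{u<v}\widetilde{\mathsf g}_{\tau(u)\tau(v)}Y'_{uv}\,\eta_u\eta_v+o_P(1).
\end{equation}

The conditional variances of the last two sums converge in probability to constants, by Step~2 and the identity for $Y_e^2$. These sums are uncorrelated with each other. They are also uncorrelated with $S$, because the block sums of $\zeta'$ vanish. Since $D\to0$ in probability, $\max_{u,d}|\zeta'_{u,d}|=o_P(\sqrt n)$. The Riesz--Thorin theorem, as in Section~\ref{sec:contrast}, also gives $\norm{Y'}_{\rm op}=o_P(n)$.

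We use the invariance principle of \citet{MOO} in the following form. Consider multilinear polynomials of bounded degree and bounded variance in independent, standardized, uniformly bounded variables. If the largest influence tends to zero, then replacing the variables by standard normal ones does not change the weak limits. We apply this to linear combinations of $S$ and the two sums. For normal inputs, diagonalize the quadratic form. Its eigenvalues tend uniformly to zero, so Lindeberg's theorem gives joint asymptotic normality. Hence the conditional law of $\Psi_a$ converges weakly, in probability, to the deterministic law of
\[
 \Psi_a^\infty=\tfrac12\mathcal S^\top\sj^a\mathcal S-\tfrac12\operatorname{tr}(\sj^a\Delta^a)+\mathcal G .
\]
Here $\mathcal S\sim\mathcal N(0,\Delta^a)$, and $\mathcal G$ is an independent, possibly degenerate, normal variable. By \eqref{eq:stable}, $\kappa_a''=\log\E e^{\Psi_a^\infty}$ is finite.

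With probability tending to one, the labeled graph on $U$ has $D\le\eps_0/2$. On this event, the constraint in \eqref{eq:joint} restricts only the block sums of the row $z$. For $\tau(1)=a$, it is satisfied with $\mathbb Q_a$-probability tending to one. Let $\mathcal Z$ be the conditional normalizing constant for the pair $(z,\tau(1))$. Let $\chi_K$ be a continuous cutoff with values in $[0,1]$, equal to $1$ on $[-K,K]$ and to $0$ outside $[-2K,2K]$. By \eqref{eq:tilt},
\[
 \E[\one\{\tau(1)=a\}\chi_K(\Psi_a)\mid\mathcal B]=\frac{e^{\mathcal R_a}}{\mathcal Z}\bigl\{\E[e^{\Psi_a^\infty}\chi_K(\Psi_a^\infty)]+o_P(1)\bigr\}.
\]
The left side is at most one, so $e^{\mathcal R_a}/\mathcal Z=O_P(1)$. By \eqref{eq:tightPsi}, the left side is within $C/K$ of $\PP(\tau(1)=a\mid\mathcal B)$ in $L^1$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
\[
 \PP(\tau(1)=a\mid\mathcal B)=\mathcal Z^{-1}e^{\mathcal R_a+\kappa_a''}+o_P(1).
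\]
These probabilities sum to one, which eliminates $\mathcal Z$. Together with \eqref{eq:Ra}, this proves (iii) with $\kappa_a=\kappa_a'+\kappa_a''$.\qed

\section{Proofs of the remaining lemmas}\label{sec:rest}

\subsection{Proof of Lemma~\ref{lem:labels}}\label{sec:labels}

Write $o_\delta(1)$ for a quantity that tends to zero with $\delta$, uniformly in large $n$. We first show that two labelings $\tau,\tau'$ of one graph, both with $D_0\le\delta$, agree up to an automorphism outside a set of $o_\delta(1)n$ vertices.

Let $\pi_{aa'}$ be the proportion of vertices with $\tau=a$ and $\tau'=a'$. Testing the cut norm on these classes gives
\[
 \pi_{aa'}\pi_{bb'}|p^*_{ab}-p^*_{a'b'}|\le2\delta+O(1/n).
\]
Any limit point of $\pi$, as $\delta\to0$ and $n\to\infty$, has both marginals equal to $\bc^*$. It satisfies $p^*_{ab}=p^*_{a'b'}$ whenever $\pi_{aa'}\pi_{bb'}>0$. If $\pi_{aa'}$ and $\pi_{aa''}$ are both positive, then $\bp^*_{a'}=\bp^*_{a''}$, so $a'=a''$. The same holds with the two labelings exchanged. Hence the limit is supported on the graph of a permutation, and this permutation is an automorphism. The claim follows by compactness.

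Suppose that also $D_1\le\delta$ for both labelings. After applying the automorphism, the block averages of each row $i$ are within $o_\delta(1)$ of both $\bp^*_{\tau(i)}$ and $\bp^*_{\tau'(i)}$. The rows of $\bp^*$ are distinct, so $\tau=\tau'$ if $\delta$ is small. This proves the first assertion.

For the second, fix a small $\delta>0$. We use \citet[Theorem~2.3]{BCLSV}: for two graphs on $[n]$ with edge weights in $[-1,1]$, the cut norm of their difference, minimized over vertex permutations, is at most $32$ times the $1/67$th power of their cut distance. Apply this to $X$ and $W^\tau$, for a labeling $\tau$ with block sizes $n\bc^*+O(1)$. By the concentration theorem of \citet{CD} quoted in the introduction, with probability $1-Ce^{-cn^2}$ there is a labeling $\tau_0$ with $D_0(X,\tau_0)\le\delta$.

Fix a vertex $i$ and condition on all edges not incident to it. If the remaining graph has a labeling with $D_0\le2\delta$, choose one as a function of that graph. By \eqref{eq:counting} and Stirling's formula, the total conditional weight of the rows with given block averages $\bar z$ is
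\[
 \exp\{n\psi(\bar z)+O(\delta n)+O(\log n)\}.
\]
There are at most $n^q$ values of $\bar z$. By (N2), with conditional probability $1-e^{-cn}$, the vector $\bar z$ is within $o_\delta(1)$ of some $\bp_a^*$.

Take a union bound over $i$. By the first paragraph, we may compute the block averages with respect to $\tau_0$, at the cost of an automorphism and an error $o_\delta(1)$. Thus, with probability $1-e^{-cn}$, each row $i$ has $\tau_0$-block averages within $o_\delta(1)$ of $\bp^*_{\tau(i)}$ for some label $\tau(i)$. The cut norm bound shows that $\tau(i)=\tau_0(i)$ for all but $O(\delta n)$ vertices. Therefore $D(X,\tau)=o_\delta(1)$, and it remains to choose $\delta$ small in terms of $\eps$.\qed

\subsection{Proofs of Lemmas~\ref{lem:optimal} and~\ref{lem:open}}\label{sec:variational}

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
Fix $f$ and a set $E\subset[0,1]$ of measure $\eps$. Replace the rows and columns of $W'$ indexed by $E$ with $f$, leaving $E\times E$ unchanged. The change in $\Phi$ is
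\[
 \int_E\{\psi_{W'}(f)-\psi_{W'}(W'(x,\cdot))\}\,dx+O(\eps^2).
\]
It cannot be positive, so $\psi_{W'}(W'(x,\cdot))\ge\psi_{W'}(f)$ for almost every $x$. Applying this to a maximizing sequence of functions $f$ proves the first claim.

Similarly, changing a maximizer $f$ to $f'$ on $E$ changes $\psi_{W'}$ by
\[
 \int_E\{(f'-f)\nabla\psi_{0,W'}(f)-I(f')+I(f)\}+O(\eps^2).
\]
So for almost every $y$, the value $f(y)$ maximizes $u\mapsto u\,\nabla\psi_{0,W'}(f)(y)-I(u)$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Let $\bb$ be nondegenerate and let $\bb'\to\bb$. Let $W'$ be any maximizer for $\bb'$, and define $\psi_{W'}$ with the coefficients $\bb'$. The space of graphons is compact and $\Phi$ is upper semicontinuous. So, after rearrangement, $W'\to W$ in cut norm. By the counting lemma, $\psi_{W'}\to\psi_W$ uniformly.

Let $\bar f$ denote the block averages of $f$ over the blocks of $W$. Since $I''\ge4$, we have $\psi_W(f)\le\psi(\bar f)-2\int(f-\bar f)^2$. By (N2), every maximizer of $\psi_{W'}$ is therefore within $o(1)$ in $L^1$ of the step function given by some $\bp_a^*$.

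Let $f,f'$ be two maximizers near the same $\bp_a^*$. By Lemma~\ref{lem:optimal}, they are bounded away from $0$ and $1$. Their difference satisfies \eqref{eq:linear} with $\epsilon=0$, where $\mathsf J$ is now an integral operator with bounded kernel. The proof of \eqref{eq:inverse} used only the $L^1$ estimate \eqref{eq:l1} and closeness in cut norm. It applies with integrals in place of sums and gives $f=f'$.

Thus $\psi_{W'}$ has at most $q$ maximizers, and by Lemma~\ref{lem:optimal} the rows of $W'$ are among them. Closeness in cut norm shows that all $q$ occur as rows, and that $W'$ is a step graphon with parameters tending to $(\bc^*,\bp^*)$. By (N3) and the implicit function theorem, the function $\phi$ for $\bb'$ has exactly one critical point on the simplex near $(\bc^*,\bp^*)$, and it depends smoothly on $\bb'$. This gives (N1) and the first part of (N2) for $\bb'$. The conditions on the Hessians persist by continuity, and $\mathbf v_F$ is continuous for the same reason.
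\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bianchi et al.(2024)]{BCM}
A.~Bianchi, F.~Collet and E.~Magnanini. Limit theorems for exponential random graphs. \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem[Bonnet et al.(2000)]{BDE}
G.~Bonnet, F.~David and B.~Eynard. Breakdown of universality in multi-cut matrix models. \emph{J. Phys. A} 33 (2000).

\bibitem[Borgs et al.(2008)]{BCLSV}
C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~S\'os and K.~Vesztergombi. Convergent sequences of dense graphs I. \emph{Adv. Math.} 219 (2008).

\bibitem[Borot and Guionnet(2024)]{BG}
G.~Borot and A.~Guionnet. Asymptotic expansion of matrix models in the multi-cut regime. \emph{Forum Math. Sigma} 12 (2024).

\bibitem[Bresler et al.(2022)]{BNN}
G.~Bresler, D.~Nagaraj and E.~Nichani. Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. arXiv:2208.13153.

\bibitem[Chatterjee(2007)]{Ch}
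S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138 (2007).

\bibitem[Chatterjee and Diaconis(2013)]{CD}
S.~Chatterjee and P.~Diaconis. Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41 (2013).

\bibitem[Erd\H{o}s et al.(1976)]{EKR}
P.~Erd\H{o}s, D.~Kleitman and B.~Rothschild. Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie} (1976).

\bibitem[Fang et al.(2025)]{FLSZ}
X.~Fang, S.-H.~Liu, Q.-M.~Shao and Y.-K.~Zhao. Normal approximation for exponential random graphs (2025).

\bibitem[Frank and Strauss(1986)]{FS}
O.~Frank and D.~Strauss. Markov graphs. \emph{J. Amer. Statist. Assoc.} 81 (1986).

\bibitem[Jenssen et al.(2023)]{JPP}
M.~Jenssen, W.~Perkins and A.~Potukuchi. On the evolution of structure in triangle-free graphs. Preprint (2023).

\bibitem[Kenyon et al.(2017)]{KRRS}
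R.~Kenyon, C.~Radin, K.~Ren and L.~Sadun. Multipodal structure and phase transitions in large constrained graphs. \emph{J. Stat. Phys.} 168 (2017).

\bibitem[Lim et al.(2026)]{LIKNY}
S.~Lim, S.~Im, T.~Kim, K.~Nam and H.~Yang. Bipodal optimizers in the upper-tail variational problem for regular subgraph densities. arXiv:2609.15222.

\bibitem[Liu, Liu and Lu(2026)]{LLL}
H.-L.~Liu, S.-H.~Liu and D.~Lu. Fluctuations of subgraph counts in exponential random graphs. arXiv:2610.28078.

\bibitem[Liu, Shao, Shi and Xu(2026)]{LSSX}
S.-H.~Liu, Q.-M.~Shao, H.~Shi and J.-Y.~Xu. Critical fluctuations in the edge--triangle exponential random graph models. arXiv:2610.41781.

\bibitem[Lubetzky and Zhao(2015)]{LZ}
E.~Lubetzky and Y.~Zhao. On replica symmetry of large deviations in random graphs. \emph{Random Structures Algorithms} 47 (2015).

\bibitem[Miao and Zhao(2026)]{MZ}
J.-S.~Miao and Y.-K.~Zhao. Quantitative non-Gaussian and Gaussian approximation for exponential random graphs in the single-phase critical regime. arXiv:2611.05318.

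\bibitem[Mossel et al.(2010)]{MOO}
E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010).

\bibitem[Mukherjee and Winstein(2026)]{MW}
S.~Mukherjee and V.~Winstein. Approximate FKG inequalities for phase-bound spin systems, with applications to central limit theorems for exponential random graphs. arXiv:2601.07169.

\bibitem[Mukherjee and Xu(2023)]{MX}
S.~Mukherjee and Y.~Xu. Statistics of the two star ERGM. \emph{Bernoulli} 29 (2023).

\bibitem[Radin and Sadun(2015)]{RS15}
C.~Radin and L.~Sadun. Singularities in the entropy of asymptotically large simple graphs. \emph{J. Stat. Phys.} 158 (2015).

\bibitem[Radin and Sadun(2024)]{RS24}
C.~Radin and L.~Sadun. Emergence in graphs with near-extreme constraints. Preprint (2024).

\bibitem[Winstein(2026)]{W}
V.~Winstein. Quantitative central limit theorems for exponential random graphs (2026).

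\end{thebibliography}
\end{document}
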